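\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Coloring generalized Kneser graphs and hypergraphs via negative coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that $(4+o(1))(s+t)^2$ colors suffice for the generalized Kneser graph $K(n,n/2-t,s)$ when $n$ is at least of this size. A vertex is colored by the position of a negative coordinate in its Hadamard transform, or by one spare color if there is none. This bound was announced by Balogh, Cherkashin and Kiselev, whose construction takes twice as many colors. We also obtain their estimates for large $s$ without the Frankl--Wilson and Ahlswede--Khachatrian theorems.

The same coloring rule works for Kneser hypergraphs.
\end{abstract}

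\section{Introduction}

Let $1\le s\le k\le n$ and $[n]=\{1,\dots,n\}$. The vertices of the generalized Kneser graph $K(n,k,s)$ are the $k$-subsets of $[n]$, and two of them are adjacent if they have fewer than $s$ common elements. We consider $k=n/2-t$, where $t\ge0$ and $2t$ is an integer.

The \textit{sign vector} $x^v\in\{\pm1\}^n$ of a vertex $v$ equals $1$ on $v$ and $-1$ elsewhere. Write $x(A)=\sum_{j\in A}x_j$. Every $A\subseteq[n]$ defines a \textit{Frankl set}
\[
I_A=\left\{v : |v\cap A|\ge\frac{|A|+s}{2}\right\}=\{v : x^v(A)\ge s\}.
\]
It is independent, since $|u\cap v|\ge|u\cap A|+|v\cap A|-|A|\ge s$ for $u,v\in I_A$. Following~\cite{BCK}, let $\chi_F$ be the least number of Frankl sets covering all vertices, so that $\chi\le\chi_F$.

Lov\'asz~\cite{Lov} found the chromatic number for $s=1$, and Frankl and F\"uredi~\cite{FF} treated fixed $k$ and $s$. For the related Johnson graphs with $k=n/2$, Bobu and Kupriyanov~\cite{BK} gave an upper bound exponential in $s$. Balogh, Cherkashin and Kiselev~\cite{BCK} obtained a quadratic one. Recall that a Hadamard matrix of order $m$ is an $m\times m$ matrix $H$ with entries $\pm1$ and $H^TH=mI$.

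\begin{theorem}[\cite{BCK}]\label{old}
If a Hadamard matrix of order $m$ exists and $4(s+t)^2<m\le n$, then $\chi_F[K(n,n/2-t,s)]\le2m$.
\end{theorem}

The abstract of~\cite{BCK} announces $(4+o(1))(s+t)^2$ colors, whereas Theorem~\ref{old} gives $(8+o(1))(s+t)^2$. The bound $2m$ is also the one quoted in the recent work of Alipour and Jafari~\cite{AJ}. Our main theorem contains both Theorem~\ref{old} and the announced bound.

\begin{theorem}\label{main}
Put $K=K(n,n/2-t,s)$ and $D=2(s+t-1)$. If a Hadamard matrix of order $m$ exists and $(D+1)^2<m\le n+1$, then
\[
\text{\rm(a)}\quad\chi(K)\le m+1;\qquad\qquad\text{\rm(b)}\quad\chi_F(K)\le2m.
\]
Consequently, for every $\varepsilon>0$, if $s+t$ is large enough and $n\ge(4+\varepsilon)(s+t)^2$, then $\chi(K)\le(4+\varepsilon)(s+t)^2$.
\end{theorem}

The proof of (a) needs no notion of discrepancy. It assigns vectors to vertices so that the two vectors on any edge have a nonnegative sum and a negative scalar product.

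Next we reprove the first main theorem of~\cite{BCK}, on the case $t=0$.

\begin{theorem}\label{ranges}
Let $K=K(n,n/2,s)$. There is an absolute constant $c>0$ such that
\begin{itemize}
\item[(i)] if $s=O(\sqrt n)$, then $\chi_F(K)=\Theta(s^2)$;
\item[(ii)] if $\sqrt n\ll s\ll n$, then $ne^{cs^2/n}\le\chi_F(K)\le ne^{(2+o(1))s^2/n}$;
\item[(iii)] if $\sqrt{n\ln n}\ll s\ll n$, then $\chi(K)=e^{(2+o(1))s^2/n}$.
\end{itemize}
\end{theorem}

The ranges differ from those printed in~\cite{BCK} at two ends. There (ii) starts at $s=\sqrt n/2$. For $s=\Theta(\sqrt n)$, part (i) gives the inequalities of (ii) up to constant factors. We prove no more in that window, and neither does the original argument. Read literally, the lower bound fails for $n=16$, $s=2$, where six Frankl sets suffice~\cite[Section~7]{BCK}. Also, (iii) is printed with no upper limit on $s$, but it fails for $s=n/2$, where $K$ is complete. Lemma~\ref{volume} below gives the correct estimate for every $s$.

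For $s$ of order $\sqrt n$ and above, the proof in~\cite{BCK} combines the Frankl--Wilson theorem, the density of primes, the Ahlswede--Khachatrian theorem and Lov\'asz's theorem on fractional covers. We replace all four by a union bound and a dimension count.

The last theorem concerns the hypergraph $KH(n,r,k,s)$, $r\ge2$. Its vertices are the $k$-subsets of $[n]$, and $r$ of them form an edge if all their pairwise intersections have size less than $s$.

\begin{theorem}\label{hyper}
Let $t\ge0$ be such that $n/r-t$ is an integer. Put $KH=KH(n,r,n/r-t,s)$ and $D=r(r-1)(s-1)+rt$, and let $m\le n$ be the order of a Hadamard matrix.
\begin{itemize}
\item[(a)] If $m>(D+1)^2$, then $\chi(KH)\le m+1$.
\item[(b)] If $m>D^2$, then $\chi(KH)\le2m$.
\end{itemize}
\end{theorem}

Part (b) is the second main theorem of~\cite{BCK}. Parts (a) of Theorems~\ref{main} and~\ref{hyper} are new as far as we know. Parts (b) are proved by a shortened form of the mean-square argument in~\cite{BCK}, which goes back to Olson and Spencer~\cite{OS}.

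Section~\ref{lower} recalls the lower bounds on $\chi_F$, and Section~\ref{upper} proves Theorem~\ref{main}. Section~\ref{large} completes Theorem~\ref{ranges}, and Section~\ref{hypersec} deals with hypergraphs. Section~\ref{disc} contains remarks and an open question.

\section{Lower bounds in Theorem~\ref{ranges}~(i) and~(ii)}\label{lower}

Here we keep the argument of~\cite{BCK}, including its use of Spencer's theorem~\cite{Sp} (see also~\cite{AS}). No other section depends on that theorem.

\begin{theorem}[Spencer]\label{spencer}
For any $A_1,\dots,A_q\subseteq[n]$, the number $\Delta=\min_{x\in\{\pm1\}^n}\max_i|x(A_i)|$ satisfies $\Delta\le12\sqrt q$. If $q\ge n$, then also $\Delta\le C\sqrt{n\ln(2q/n)}$, where $C$ is an absolute constant.
\end{theorem}

Suppose that $I_{A_1},\dots,I_{A_q}$ cover $K(n,n/2-t,s)$, and let $x\in\{\pm1\}^n$. One of $\pm x$ has at least $n/2$ ones, so it is coordinatewise at least $x^v$ for some vertex $v$. As $v$ is covered, $|x(A_i)|\ge s$ for some $i$. Thus $\Delta\ge s$, and
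\[
\chi_F\left[K\left(n,\frac n2-t,s\right)\right]\ge\frac{s^2}{144}.
\]
If $s^2/n$ exceeds a large enough constant, this forces $q\ge n$. The second bound on $\Delta$ then gives $q\ge\frac n2e^{s^2/(C^2n)}\ge ne^{s^2/(2C^2n)}$.

\section{Upper bounds in Theorem~\ref{main}}\label{upper}

Number the rows of the Hadamard matrix $H=(h_{ij})$ by $1,\dots,m$ and its columns by $0,\dots,m-1$. After changing the signs of some rows, column $0$ consists of ones. Note that $\langle Hy,Hz\rangle=m\langle y,z\rangle$ for all $y,z$.

\begin{proof}[Proof of Theorem~\ref{main}~(a)]
For a vertex $v$ put
\[
y^v=(D,\,x^v_1,\dots,x^v_{m-1}).
\]
Color $v$ by the index of any negative coordinate of $Hy^v$, and by $0$ if there is no such coordinate.

Let $u$ and $v$ be adjacent. Their sign vectors agree in $|u\cap v|+n-|u\cup v|=2|u\cap v|+2t\le D$ places. Hence for every $i\in[m]$
\[
(Hy^u)_i+(Hy^v)_i\ge2D-\sum_j|x^u_j+x^v_j|\ge0,
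\]
so $u$ and $v$ do not both have color $i$. Moreover,
\[
\tfrac1m\langle Hy^u,Hy^v\rangle=\langle y^u,y^v\rangle\le D^2+2D-(m-1)<0,
\]
so $Hy^u$ and $Hy^v$ are not both nonnegative. Thus $u$ and $v$ do not both have color $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(b)]
Let $A_i=\{j\in[m-1]:h_{ij}=1\}$ and $B_i=[n]\setminus A_i$. For a vertex $v$ with sign vector $x$ put $z=(-\sum_{j\ge m}x_j,\,x_1,\dots,x_{m-1})$. Then
\[
x(A_i)-x(B_i)=(Hz)_i,\qquad x(A_i)+x(B_i)=-2t.
\]
Since $|Hz|^2=m|z|^2\ge m(m-1)>mD^2$, we have $|(Hz)_i|>D$ for some $i$. The larger of the integers $x(A_i)$, $x(B_i)$ then exceeds $(D-2t)/2=s-1$. So $v\in I_{A_i}\cup I_{B_i}$.
\end{proof}

The last assertion of Theorem~\ref{main} follows from the well-known density of Hadamard orders. Kronecker products of Hadamard matrices of orders $2$ and $12$ give every order $2^a12^b$ with $a,b\ge0$. As $\log_212$ is irrational, for each $\delta>0$ finitely many of the numbers $b\log_212$ meet every arc of length $\delta$ modulo $1$. So $(N,2^\delta N]$ contains such an order for all large $N$. Apply (a) with an order between $4(s+t)^2$ and $(4+\varepsilon/2)(s+t)^2$.

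\section{Proof of Theorem~\ref{ranges}~(iii) and the upper bounds in~(i) and~(ii)}\label{large}

Let $K=K(n,n/2,s)$. All the remaining estimates are governed by the relative volume of a Hamming ball,
\[
p=2^{-n}\sum_{i=0}^{n/2-s}\binom ni.
\]
The first half of the next proof is the usual random construction of a covering code. The second half is the polynomial argument for the Ray-Chaudhuri--Wilson inequality, as in Babai~\cite{Bab}. The bound it gives on independent sets also follows from Kleitman's diameter theorem~\cite{Kl}.

\begin{lemma}\label{volume}
For every $1\le s\le n/2$ we have
\[
\frac1{(n+1)p}\le\chi(K)\le\chi_F(K)\le\left\lceil\frac np\right\rceil.
\]
\end{lemma}

\begin{proof}
Since $|v\triangle A|=n/2-x^v(A)$, a vertex $v$ lies in $I_A$ exactly when $|v\triangle A|\le n/2-s$. For a uniformly random $A\subseteq[n]$ this has probability $p$. With $\lceil n/p\rceil$ independent choices of $A$, the expected number of uncovered vertices is at most $2^n(1-p)^{n/p}\le2^ne^{-n}<1$. This proves the upper bound.

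Now let $\mathcal F$ be an independent set. For $v\in\mathcal F$ define a function on $\{0,1\}^n$ by
\[
f_v(z)=\prod_{\ell=s}^{n/2-1}\Big(\sum_{j\in v}z_j-\ell\Big).
\]
It is nonzero at the indicator of $v$ and zero at the indicator of every other member of $\mathcal F$. So these functions are linearly independent. They lie in the span of the $p2^n$ multilinear monomials of degree at most $n/2-s$, whence $|\mathcal F|\le p2^n$. As $K$ has at least $2^n/(n+1)$ vertices, the lower bound follows.
\end{proof}

It remains to recall the size of the binomial tail $p$ for $s=o(n)$. Chernoff's bound gives $p\le e^{-2s^2/n}$. By Stirling's formula,
\[
2^{-n}\binom n{n/2-j}=n^{-1/2}e^{-2j^2/n+O(1+j^4/n^3)}\qquad(0\le j\le n/4).
\]
Summing over $s\le j\le s+\sqrt n$ bounds $p$ from below, and we get
\[
\ln\frac1p=\frac{2s^2}n+O\left(1+\frac s{\sqrt n}+\frac{s^4}{n^3}\right).
\]
For $\sqrt n\ll s\ll n$ this says $1/p=e^{(2+o(1))s^2/n}$, so Lemma~\ref{volume} gives the upper bound in (ii). It also gives (iii), since there $\ln n=o(s^2/n)$.

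Finally let $s=O(\sqrt n)$, so that $1/p=O(1)$. If $n<8s^2$, Lemma~\ref{volume} gives $\chi_F(K)=O(s^2)$. Otherwise apply Theorem~\ref{main}~(b) with a power of two $m\in(4s^2,8s^2]$. This completes the proof of Theorem~\ref{ranges}.

\section{The case of hypergraphs}\label{hypersec}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Now let $x^v_j=r-1$ for $j\in v$ and $x^v_j=-1$ otherwise. Consider an edge $\{v_1,\dots,v_r\}$, and let $d_j$ be the number of its members containing $j$. Then $\sum_ax^{v_a}_j=r(d_j-1)$, and
\begin{equation}\label{degrees}
\sum_j|d_j-1|\le\sum_j(d_j-1)^2=\sum_jd_j(d_j-1)-\sum_j(d_j-1)\le r(r-1)(s-1)+rt=D.
\end{equation}

(a) Define $y^v$ and the coloring as in the proof of Theorem~\ref{main}~(a). By~\eqref{degrees}, every coordinate of $\sum_aHy^{v_a}$ is at least $rD-rD=0$. So the edge is not monochromatic in a color $i\ge1$. The average of $x^{v_a}_jx^{v_b}_j$ over the pairs $a\ne b$ equals
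\[
\frac r{r-1}\,d_j(d_j-1)-2d_j+1\le2(d_j-1)^2-1.
\]
By~\eqref{degrees} again, the average of $\langle y^{v_a},y^{v_b}\rangle$ is at most $D^2+2D-(m-1)<0$. Hence the vectors $Hy^{v_a}$ are not all nonnegative, and the edge is not monochromatic in color $0$.

(b) Put $z^v=(x^v_1,\dots,x^v_m)$. Since $|Hz^v|^2\ge m^2$, some coordinate of $Hz^v$ has absolute value at least $\sqrt m>D$. Color $v$ by the index and the sign of such a coordinate. For a monochromatic edge, the corresponding coordinate of $\sum_aHz^{v_a}$ would exceed $rD$ in absolute value, contrary to~\eqref{degrees}.
\end{proof}

\section{Discussion}\label{disc}

\paragraph{The spare color.} The colors $1,\dots,m$ in Theorem~\ref{main}~(a) are given by linear inequalities, and color $0$ collects whatever is left, as the last color does in Kneser's classical coloring. This one class replaces $m$ further linear ones. It need not be a Frankl set, so we do not claim the constant $4$ for $\chi_F$.

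\paragraph{The Boolean cube.} Alon and Long asked for the chromatic number of the graph on $\{\pm1\}^n$ in which two points are adjacent if they agree in at most $D$ places; see~\cite[Section~2.6]{El}. The proof of Theorem~\ref{main}~(a) uses no other property of adjacency. So it colors this graph with $m+1$ colors as well, under the same assumptions on $m$.

\paragraph{Lower bounds for arbitrary colorings.} The bound $\chi_F[K(n,n/2,s)]=\Omega(s^2)$ is equivalent to the first part of Theorem~\ref{spencer}, up to the constant. Indeed, a vertex $v$ outside both $I_A$ and $I_{[n]\setminus A}$ has $|x^v(A)|<s$. For the ordinary chromatic number, Alipour and Jafari~\cite{AJ} deduced $\chi[K(n,n/2,s)]=\Omega(s^2/\log s)$ from the non-additive discrepancy theorems of~\cite{DF,HMMS}. We do not know whether the logarithm can be removed.

\end{document}
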